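\documentclass[a4paper,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Convergence and Uniqueness of Spontaneous Mass Generation \\
by Iterative Method in Ladder Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that summing the ladder diagrams in order of their depth always
selects the stable solution of the coupled gap equations, with a cutoff and at
zero density. This solution is unique at every coupling, the chiral limit
included, and in the broken phase it is approached at a geometric rate uniform
in the bare mass. The free energy comparison agrees with this choice for the
usual improved ladder kernels, but for other kernels it can select an unstable
solution.
\end{abstract}

\maketitle

\section{Introduction}

The fermion mass generated by dynamical chiral symmetry breaking\cite{nambu} is
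commonly calculated from the ladder Schwinger-Dyson equation. At strong coupling
this equation has many solutions\cite{maskawa}, and the customary rule is to take
the one of lowest free energy. Aoki, Onai and Sato\cite{aos} proposed instead to
sum the diagrams in order of their depth, which amounts to iterating the equation
from the bare mass $m_0$. They treated the Nambu-Jona-Lasinio (NJL) model
graphically. For a Landau gauge model without wave function renormalization they
stated that the iteration reaches the only stable fixed point. The later
account\cite{akkos} supports this by a numerical study of three fixed points.

Less is known when the wave function renormalization is kept. Wang et
al.\cite{wang} found numerically that only the regular Nambu solution is stable,
and that chirally symmetric (Wigner) solutions may be multiple or absent.
Existence theorems are available for the mass equation
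alone\cite{maskawa,watanabe}. Recently Roberts\cite{roberts}, working without
cutoff, obtained a continuous onset of the mass for a given wave function
renormalization, and existence for the coupled system under auxiliary conditions
to be checked model by model. That work does not treat uniqueness or global
convergence. For $m_0>0$ the equation is of the type known in random matrix theory
as the Dyson equation, where uniqueness of the positive solution and convergence
of the iteration follow from a hyperbolic contraction\cite{hrs,aek}. However, the
contraction ratio so obtained tends to unity as $m_0\to0$, which is the limit that
defines the spontaneous mass.

We consider the Euclidean equation
\begin{equation}
 S^{-1}(p)=i\gamma\cdot p+m_0+\int_q D_{\mu\nu}(p,q)\,\gamma_\mu S(q)\gamma_\nu ,
 \qquad S^{-1}=i\gamma\cdot V+B ,
 \label{sd}
\end{equation}
with $m_0\ge0$ and real functions $V_\mu(p)$, $B(p)$. At zero temperature $\int_q$
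is the integral of $d^4q/(2\pi)^4$ over $|q|\le\Lambda$, and we put $d=4$. At
finite temperature it runs over finitely many Matsubara frequencies and
$|{\bf q}|\le\Lambda$, and we put $d=3$. For $l=p-q\neq0$ we assume that
$D(p,q)=D(q,p)$ is a continuous, real symmetric, positive semidefinite matrix,
that its null vectors, if any, are parallel to $l$, and that
\begin{equation}
 c_1|l|^{-\alpha}\le k(p,q)\equiv D_{\mu\mu}(p,q)\le c_2|l|^{-\alpha},
 \qquad c_1>0,\quad 0\le\alpha<d .
 \label{hyp}
\end{equation}
This allows the Maris-Tandy and Qin-Chang interactions\cite{mt}. It also allows
\begin{equation}
 D_{\mu\nu}=\frac{4\pi^2g}{\Lambda^2}\delta_{\mu\nu}
 \quad\mbox{and}\quad
 D_{\mu\nu}=\frac{4\pi^2\lambda(\max(p^2,q^2))}{3l^2}
 \left[\delta_{\mu\nu}-(1-\xi)\frac{l_\mu l_\nu}{l^2}\right],
 \label{models}
\end{equation}
with any positive continuous running coupling $\lambda$ on $[0,\Lambda^2]$ and any
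gauge parameter $\xi\ge0$. The first kernel gives the NJL model of
Ref.~\cite{aos}, and the second gives its gauge model when $\xi=0$.

In this article we prove the following, with no condition on the strength of $D$.
A solution is called stable if the linearized iteration amplifies no perturbation,
pseudoscalar ones included.
\begin{enumerate}
\item[(i)] For every $m_0\ge0$ there is exactly one stable solution $(V_*,B_*)$,
apart from $B\to-B$ at $m_0=0$. Either $B_*>0$, or $m_0=0$ and $B_*\equiv0$. No
other solution has $B>0$. The stable solution depends continuously on $m_0$ and $D$.
\item[(ii)] For every $m_0\ge0$ the iteration converges to it from any continuous
initial function with $B>0$. In the broken phase, accuracy $\epsilon$ is reached
from the bare propagator at depth $O(\log(1/m_0)+\log(1/\epsilon))$. For the models
of Ref.~\cite{aos} we find the exact coefficient of $\log(1/m_0)$.
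\item[(iii)] For the kernels (\ref{models}) at zero temperature, with
$\lambda(x)/x$ non-increasing, it is the absolute minimum of the free energy among
$O(4)$ covariant configurations. There is also an allowed kernel for which an
unstable solution has a lower free energy.
\end{enumerate}

\section{Iteration Method}

We collect the inverse propagator into a five component function $X=(V,B)$ and
denote its inversion by $\tilde X=X/|X|^2=(\tilde V,\tilde B)$. Then
$S=-i\gamma\cdot\tilde V+\tilde B$, and
\begin{equation}
 |\tilde X-\tilde Y|=\frac{|X-Y|}{|X||Y|}.
 \label{inv}
\end{equation}
Working out the Dirac algebra in Eq.~(\ref{sd}), the iteration reads
\begin{equation}
 X^{(n+1)}=\mathscr{F}[X^{(n)}],\qquad
 \mathscr{F}[X]=(p,m_0)+\cK\tilde X,\qquad
 \cK f=\int_q k\,(rf_V,\,f_B),
 \label{iter}
\end{equation}
where $r(p,q)$ is the $4\times4$ matrix $1-2D/k$. If $X^{(0)}=(p,m_0)$, then
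$X^{(n)}$ sums the diagrams of ladder depth at most $n$. We allow any continuous
$X^{(0)}$ with $B^{(0)}>0$, and all iterates share these two properties. By a
fixed point we mean a measurable $X$ such that, almost everywhere (a.e.),
$X\neq0$, the integral converges absolutely, and $X=\mathscr{F}[X]$.

We write $Ku=\int_q k\,u$ and $\langle u,v\rangle=\int u\cdot v$. By
Eq.~(\ref{hyp}) there are constants with $k\ge k_0>0$ and $K1\le\kappa$. The
eigenvalues of $r$ lie in $(-1,1]$, so $|\cK f|\le K|f|$. Moreover $|re|<|e|$
unless $e$ is parallel to $l$. Therefore
\begin{equation}
 \int_p k(p,q)\left(|e|^2-|r(p,q)e|^2\right)\ge\eta|e|^2
 \label{eta}
\end{equation}
with some $\eta>0$. Indeed, on the compact set of all $q$ and all unit vectors $e$
the left side is positive, and it is lower semicontinuous by Fatou's lemma.

The map $\mathscr{F}$ is not monotone, so the graphical method does not extend to
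it. We replace that method by a linear inequality. Take any fixed point $X$ and
define
\begin{equation}
 J_n=\frac{|X^{(n)}-X|^2}{B^{(n)}},\qquad Lf=K\!\left(f/|X|^2\right).
\end{equation}
The quantity $J_n$ is borrowed from Julia's lemma. Our guide is the Denjoy-Wolff
theory of self-maps of a half plane, whose use in free probability is well
established\cite{belinschi}.

Put $e=\tilde X^{(n)}-\tilde X$, so that $X^{(n+1)}-X=\cK e$. The Schwarz
inequality gives
\begin{equation}
 |X^{(n+1)}-X|^2\le\left(K\tilde B^{(n)}\right)
 \int_q k\,\frac{|re_V|^2+e_B^2}{\tilde B^{(n)}} .
\end{equation}
The first factor is $B^{(n+1)}-m_0\le B^{(n+1)}$, and Eq.~(\ref{inv}) shows that
$|e|^2/\tilde B^{(n)}=J_n/|X|^2$. Hence
\begin{equation}
 \Delta_n\equiv LJ_n-J_{n+1}\ \ge\
 \int_q k\,\frac{|e_V|^2-|re_V|^2}{\tilde B^{(n)}}\ \ge\ 0 .
 \label{key}
\end{equation}
Thus the nonlinear iteration is dominated by the linear operator $L$, however far
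from $X$ it starts.

We shall also need the size of the defect $\delta_n=\int\Delta_n$. Define
\begin{equation}
 W_n=\frac{|V^{(n)}-V|^2}{B^{(n)}},\qquad
 U_n=\frac{|e_V|^2}{\tilde B^{(n)}},\qquad
 Q_n=\frac{(|X^{(n)}|-|X|)^2}{B^{(n)}} .
\end{equation}
Eqs.~(\ref{eta}) and (\ref{key}) bound $\int U_n$, and the Schwarz inequality for
the vector part alone gives $W_{n+1}\le KU_n$. So we have
\begin{equation}
 \int U_n\le\delta_n/\eta,\qquad \int W_{n+1}\le\kappa\,\delta_n/\eta .
 \label{UW}
\end{equation}
Next, from the identity
$V(|X^{(n)}|^2-|X|^2)=|X|^2(V^{(n)}-V-|X^{(n)}|^2e_V)$ we get
$|V|\,\bigl||X^{(n)}|-|X|\bigr|\le|X||V^{(n)}-V|+|X|^2|X^{(n)}||e_V|$, and so
\begin{equation}
 |V|^2Q_n\le2|X|^2W_n+2|X|^4U_n .
 \label{Q}
\end{equation}

\section{Fixed Point Structure}

The same operator $L$ decides the stability. The linearized iteration sends a
perturbation $\Phi$ of $S^{-1}$ to $-\int_qD_{\mu\nu}\gamma_\mu S\Phi S\gamma_\nu$.
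Diagonalizing $D$ and noting that $|X|S$ is unitary, we see that its matrix norm
is at most $L\|\Phi\|$. For $\Phi=i\gamma_5P$ the result is exactly
$i\gamma_5LP$. Now $L$ is symmetric in the Hilbert space $\cH$ with squared norm
$\int f^2/|X|^2$. With this weight the spectral radius of the linearized iteration
is therefore the norm $\rho[X]$ of $L$, which is the least constant in
$(0,\infty]$ such that
\begin{equation}
 \langle u,Ku\rangle\le\rho[X]\int|X|^2u^2\qquad\mbox{for all }u\ge0 .
 \label{rho}
\end{equation}
By monotone convergence it suffices to test bounded $u$. Stability means
$\rho[X]\le1$, where equality must be admitted because of the Nambu-Goldstone mode.

A fixed point with $B>0$ is stable. To see this, insert
$2u(p)u(q)\le u(p)^2\tilde B(q)/\tilde B(p)+(p\leftrightarrow q)$ in
$\langle u,Ku\rangle$ and use $K\tilde B=B-m_0$. This is Schur's test, and it gives
\begin{equation}
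 \rho[X]\le1-\frac{m_0}{\sup B}.
 \label{schur}
\end{equation}
A bound of this kind, and its use for a priori estimates, are familiar from
Ref.~\cite{aek}. We need a local version, since $k$ may be singular.

Let $X$ be a fixed point with $\rho=\rho[X]<\infty$. In Eq.~(\ref{rho}) take
$u=\min(|X|^{-2},N)$ on the ball $|q-p|\le\epsilon$ and $u=0$ outside. Then
$c_1(2\epsilon)^{-\alpha}(\int u)^2\le\rho\int u$. Letting $N\to\infty$ we obtain
the first of the bounds
\begin{equation}
 \int_{|q-p|\le\epsilon}|\tilde X|^2\le\frac{\rho\,(2\epsilon)^\alpha}{c_1},\qquad
 \int_{|q-p|\le\epsilon}k(p,q)|\tilde X(q)|\le C\sqrt\rho\,\epsilon^{(d-\alpha)/2}.
 \label{local}
\end{equation}
The second follows by applying the Schwarz inequality on the shells of radii
$2^{-j}\epsilon$, whose measures are $O((2^{-j}\epsilon)^d)$, and summing over $j$.
Away from $p=q$ the kernel of $\cK$ is uniformly continuous. Hence $X$ is bounded
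and continuous, with a bound and a modulus of continuity controlled by $\rho$, $D$
and the bare term $(p,m_0)$.

This gives compactness. Consider a sequence of stable fixed points $X_j$ whose bare
terms converge uniformly. Let their kernels converge to an allowed kernel,
uniformly away from $p=q$ and with common constants in Eq.~(\ref{hyp}). By the
Arzel\`a-Ascoli theorem a subsequence converges uniformly to some $X$.
Eq.~(\ref{rho}) with constant $1$ passes to the limit, and testing it with the
indicator of the set $X=0$ shows that this set has measure zero. Then
$\tilde X_j\to\tilde X$ a.e., and also in $L^1$, because the $\tilde X_j$ are
bounded in $L^2$. Together with Eq.~(\ref{local}) this lets us pass to the limit in
the equation. So $X$ is again a stable fixed point.

Existence now follows. For $m_0>0$ the map $\mathscr{F}$ is continuous on the
closed convex set of continuous functions with $B\ge m_0$ and
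$|X-(p,m_0)|\le\kappa/m_0$, and it sends this set to an equicontinuous subset of
itself. Schauder's theorem gives a fixed point $X_*$, and $\rho[X_*]<1$ by
Eq.~(\ref{schur}). Compactness then gives a stable fixed point $X_*$ with
$B_*\ge0$ at $m_0=0$ as well.

Uniqueness comes from the following inequality, valid for any two different fixed
points of the same equation:
\begin{equation}
 \rho[X]\,\rho[Y]\ge1 .
 \label{product}
\end{equation}
To prove it we may assume both factors finite. Put $e=\tilde X-\tilde Y$, $u=|e|$,
$u_1=u\sqrt{|Y|/|X|}$ and $u_2=u\sqrt{|X|/|Y|}$. By Eqs.~(\ref{inv}) and
(\ref{local}),
\begin{equation}
 I\equiv\int\frac{|X-Y|^2}{|X||Y|}=\int u\,|X-Y|=\int|X|^2u_1^2=\int|Y|^2u_2^2
\end{equation}
is positive and finite. Since $X-Y=\cK e$ and $u^2=u_1u_2$,
\begin{align}
 I&\le\int_p\int_q u(p)\,k\sqrt{|re_V(q)|^2+e_B(q)^2}
 \le\langle u,Ku\rangle\nonumber\\
 &\le\langle u_1,Ku_1\rangle^{1/2}\langle u_2,Ku_2\rangle^{1/2}
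 \le\sqrt{\rho[X]\rho[Y]}\;I .
 \label{chain}
\end{align}
The third step is the Schwarz inequality, used as in Kingman's convexity
theorem\cite{kingman}. This proves Eq.~(\ref{product}).

For $m_0>0$, every fixed point $Y\neq X_*$ is therefore unstable, with
\begin{equation}
 \rho[Y]\ge\left(1-m_0/\max B_*\right)^{-1}>1 .
\end{equation}
This proves, for the bare vertex, the rule observed in Ref.~\cite{wang}. The
negative fixed point of the NJL model, which attracts real masses\cite{aos}, is no
exception: it repels in the pseudoscalar direction.

At $m_0=0$ two different stable fixed points would force
$\rho[X]=\rho[Y]=1$ and equality throughout Eq.~(\ref{chain}). Then $u_1$ saturates
Eq.~(\ref{rho}). It cannot vanish on a set of positive measure, because adding a
small constant there would raise the left side at first order and the right side
only at second order. So $u>0$ a.e. Equality in the second step now requires
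$|r(p,q)e_V(q)|=|e_V(q)|$ for almost all $p,q$. Hence $e_V=0$, and $X$ and $Y$ have
the same $V$. Equality in the third step requires $|Y|/|X|$ to be constant, and the
constant is $1$ since $\rho[X]=\rho[Y]$. Thus $X$ and $Y$ also have the same $|B|$.
Finally, for a stable fixed point $B=K\tilde B$ implies
\begin{equation}
 \int|X|^2\tilde B^2=\langle\tilde B,K\tilde B\rangle
 \le\langle|\tilde B|,K|\tilde B|\rangle\le\int|X|^2\tilde B^2 ,
\end{equation}
so $B$ does not change sign. The two fixed points differ only by $B\to-B$. Since
$B_*\ge k_0\int\tilde B_*$, either $B_*>0$ everywhere or $B_*\equiv0$. Uniqueness
and compactness together show that $X_*$ is continuous in $m_0\ge0$ and $D$, in the
supremum norm. This completes the proof of (i).

We note three consequences. First, the chiral limit
$\lim_{m_0\to0}B_*$ exists, and it is non-zero if and only if the massless equation
has no stable Wigner solution. This criterion remains valid when Wigner solutions
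are multiple or absent. An analogous spectral criterion, for bounded kernels and
with no equation for $V$, is known for non-Hermitian random matrices\cite{alt}.

Second, the stable solution never jumps as the coupling is varied, and no metastable
solution exists. The same holds for a variation of non-zero temperature, if $D$
depends continuously on it and the set of Matsubara indices is fixed. Indeed, after
labelling the momenta by these indices, only the kernel and the bare term change.

Third, a sufficiently strong coupling always breaks the symmetry. Replace $D$ by
$GD$ at $m_0=0$. Then $X_*/\sqrt G$ is the stable fixed point for $D$ with the bare
term $(p/\sqrt G,0)$. The arguments of this section hold for any continuous bare
vector, so as $G\to\infty$ it tends to the stable fixed point with zero bare term.
There $V\to-V$ is a symmetry, so uniqueness gives $V=0$, and hence $B>0$.

\section{Mass Generation}

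We now prove (ii), applying Sec.~II with $X=X_*$. First suppose $B>0$, which
covers all $m_0>0$ and the broken phase at $m_0=0$. Note that $V$ is not identically
zero, since $\tilde V=0$ would give $V=p$. Below, $C$ denotes constants which depend
only on $D$, on the integration region, on positive lower bounds for $\min B$ and
$\int|V|^2$, and on an upper bound for $\max|X|$.

Put $E_n=\int\tilde BJ_n$. Since $K\tilde B\le B$, we have
$\int\tilde B\,LJ_n\le E_n$, and Eq.~(\ref{key}) gives
\begin{equation}
 E_n-E_{n+1}\ge\int\tilde B\Delta_n\ge\delta_n/C .
 \label{lyap}
\end{equation}
We show that two successive defects control $E_n$ itself. Put
$w=\bigl||X^{(n)}|-|X|\bigr|+|V^{(n)}-V|$ and $\beta=|B^{(n)}-B|$. From
$B^2=|X|^2-|V|^2$,
\begin{equation}
 \beta\,(B^{(n)}+B)\le w\,(|X^{(n)}|+|X|)\le w\,(2|X|+w).
\end{equation}
As $B^{(n)}+B\ge\max(B,\beta)$, either $\beta\le w$ or $\beta\le2|X|w/B+w$. In both
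cases $|X^{(n)}-X|\le4|X|w/B$, and hence $J_n\le C(Q_n+W_n)$. Using this at depth
$n+1$ with Eqs.~(\ref{UW}) and (\ref{Q}), we get
\begin{equation}
 \int|V|^2J_{n+1}\le C\int(W_{n+1}+U_{n+1})\le C(\delta_n+\delta_{n+1}).
\end{equation}
On the other hand, $k\ge k_0$ implies
\begin{equation}
 k_0\int J_n/|X|^2\le LJ_n(p)=J_{n+1}(p)+\Delta_n(p).
 \label{spread}
\end{equation}
Multiplying by $|V(p)|^2$ and integrating, we find
$E_n\le C(\delta_n+\delta_{n+1})$. By Eq.~(\ref{lyap}) this gives
$E_n\le C(E_n-E_{n+2})$. So $E_n$ loses a fixed fraction in every two steps.

This decay holds also in the supremum norm. Choose an integer $j\ge2$ with
$\alpha j/(j-1)<d$. Then $k(p,\cdot)$ is bounded in $L^{j/(j-1)}$, and by Young's
inequality $K$ maps $L^a$ to $L^b$ with $1/b=1/a-1/j$. Thus $K^j$ maps $L^1$ to
$L^\infty$, and $J_{n+j}\le L^jJ_n\le CE_n$. We conclude that
\begin{equation}
 \max J_n\le C\theta^n\max J_0,\qquad
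 |X^{(n)}-X_*|\le J_n+\sqrt{B_*J_n},
 \label{rate}
\end{equation}
where $\theta<1$ depends on the same data as $C$. The second inequality follows from
$B^{(n)}\le B_*+|X^{(n)}-X_*|$.

If the symmetry is spontaneously broken, the continuity of $X_*$ allows the same $C$
and $\theta$ for all $0\le m_0\le\Lambda$. For the bare initial function
$J_0\le C/m_0$, and therefore
\begin{equation}
 \max J_n\le C\theta^n/m_0\qquad(0<m_0\le\Lambda).
\end{equation}
This is the depth estimate in (ii). A small bare mass delays the generation of the
mass, but does not slow the convergence.

Next take the symmetric phase, $m_0=0$ and $X=(V,0)$, including the critical point.
Here $|X^{(n)}-X|\le J_n=W_n+B^{(n)}$. We show that $\int J_n/|X|^2\to0$, which
implies convergence in $L^1$. Bounded functions belong to $\cH$ by
Eq.~(\ref{local}). If neither $1$ nor $-1$ is an eigenvalue of $L$, then
$0\le J_n\le L^nJ_0\to0$ in $\cH$ by the spectral theorem, and we are done.

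Otherwise the modulus $\phi$ of an eigenfunction obeys $\phi\le L\phi$. Since
$\|L\|\le1$ we have $\phi=L\phi$, so $\phi$ is bounded below by a positive constant.
Eq.~(\ref{lyap}) then holds with $\phi/|X|^2$ in place of $\tilde B$, and
$\sum_n\delta_n<\infty$. By Eqs.~(\ref{UW}) and (\ref{Q}), $\Delta_n$, $W_n$ and
$Q_n$ tend to zero at almost every $p$. At such a point,
$(B^{(n)})^2\le2|X^{(n)}|(|X^{(n)}|-|V^{(n)}|)$ and $|X|=|V|$ give
\begin{equation}
 (B^{(n)})^{3/2}\le2\left(|X|+\sqrt{B^{(n)}Q_n}\right)
 \left(\sqrt{Q_n}+\sqrt{W_n}\right).
\end{equation}
Hence $B^{(n)}\to0$ and $J_n\to0$ there. Eq.~(\ref{spread}) at this point completes
the proof of convergence.

Let us apply these results to the two models of Ref.~\cite{aos}. For them the vector
integral vanishes after the angular integration, so $V^{(n)}=p$. With $x=p^2$ and
$x_>=\max(x,y)$,
\begin{equation}
 B^{(n+1)}(x)=m_0+\int_0^{\Lambda^2}\!dy\,h(x_>)\frac{yB^{(n)}(y)}{y+B^{(n)}(y)^2},
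 \qquad h(x)=\frac{g}{\Lambda^2}\ \ \mbox{or}\ \ \frac{\lambda(x)}{4x}.
\end{equation}
Let $\rho_0$ be the norm of the operator $H$ with kernel $h(x_>)$ on
$L^2(0,\Lambda^2)$. It equals $g$ in the NJL model. It equals $\lambda$ for a fixed
gauge coupling, because the kernel $1/x_>$ has norm $4$\cite{hlp}. Suppose
$\rho_0>1$. Then $(p,0)$ is unstable and the symmetry is broken. Fix $\epsilon>0$
below the minimum of $B_*$ at $m_0=0$. Starting from $B^{(0)}=m_0$, let $n_*$ be the
least depth from which on $\max|B^{(n)}-B_*|\le\epsilon$. We claim that
\begin{equation}
 \lim_{m_0\to0}\frac{n_*}{\log(\Lambda/m_0)}=\frac1{\log\rho_0}.
 \label{depth}
\end{equation}
This quantifies the displacement of the generation curves seen in
Refs.~\cite{aos,akkos}.

The lower bound follows from $B^{(n+1)}\le m_0+HB^{(n)}$, which gives
$\|B^{(n)}\|_2=O(m_0\rho_0^n)$. For the upper bound fix $1<\rho'<\rho_0$. The
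restriction of $H$ to $[a,\Lambda^2]$ has a positive continuous kernel, so its norm
$\rho_a$ is an eigenvalue with a positive eigenfunction $\phi$. Since
$\rho_a\to\rho_0$ as $a\to0$, we can choose $a,b>0$ with
$\rho_a/(1+b^2/a)\ge\rho'$. As long as $B^{(n)}\le b$ on $[a,\Lambda^2]$, each step
multiplies $\int\phi B^{(n)}dx$ by at least $\rho'$. For $m_0<b/2$, the first depth
$N$ at which this bound fails therefore obeys $m_0\rho'^{\,N-1}\le b$.

At depth $N$ the integral term exceeds $b/2$ at some $x\ge a$, and so
$B^{(N)}\ge(b/2)\inf h/\max_{[a,\Lambda^2]}h$ everywhere. Also $B^{(N)}$ is bounded
above independently of $m_0$, because $yB/(y+B^2)\le\sqrt y/2$. Hence $J_N$ is
bounded independently of $m_0$. Restarting Eq.~(\ref{rate}) at depth $N$ gives
$n_*\le N+O(1)$, and letting $\rho'\to\rho_0$ proves Eq.~(\ref{depth}).

\section{Free Energy Comparison}

Ref.~\cite{aos} asked whether the lowest free energy is a reliable criterion. For a
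trial function $f$ with $K|f|$ bounded, define
\begin{equation}
 \Gamma[f]=\frac12\langle f,\cK f\rangle-\int\log|Y|,\qquad Y=(p,m_0)+\cK f .
\end{equation}
At a fixed point $f=\tilde Y$, and $4\Gamma$ is then the Cornwall-Jackiw-Tomboulis
free energy\cite{cjt} per Dirac fermion, up to a constant. Put $e=f-\tilde X_*$ and
$t=|Y|^2/|X_*|^2$. Using $Y-X_*=\cK e$ and
$t-1=2\tilde X_*\cdot\cK e+|\cK e|^2/|X_*|^2$, we obtain
\begin{equation}
 2\left(\Gamma[f]-\Gamma[\tilde X_*]\right)
 =\int(t-1-\log t)+\langle e,\cK e\rangle-R,\qquad
 R=\int\frac{|\cK e|^2}{|X_*|^2}.
\end{equation}

Take the kernels (\ref{models}) at zero temperature. By uniqueness $X_*$ is $O(4)$
covariant. On covariant functions, $\cK$ acts on the scalar and radial components
with the measure $y\,dy$ and the familiar kernels
\begin{equation}
 \left(1+\frac\xi3\right)h(x_>),\qquad
 \frac\xi3\sqrt{xy}\,\frac{h(x_>)}{x_>},
\end{equation}
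where $\xi=0$ for the NJL model. A non-negative non-increasing function of $x_>$ is
a positive superposition of the products ${\bf1}_{x\le s}{\bf1}_{y\le s}$. So, if
$h$ is non-increasing, $\langle\cdot,\cK\cdot\rangle$ is a positive semidefinite
form on covariant functions. With $z=\cK e/|X_*|^2$, its Schwarz inequality and
$\rho[X_*]\le1$ give
\begin{equation}
 R^2=\langle z,\cK e\rangle^2\le\langle z,\cK z\rangle\langle e,\cK e\rangle
 \le R\,\langle e,\cK e\rangle .
\end{equation}
Therefore, for every covariant $f$,
\begin{equation}
 \Gamma[f]-\Gamma[\tilde X_*]\ge\frac12\int(t-1-\log t)\ge0 .
\end{equation}
If another fixed point has the same free energy, then $|Y|=|X_*|$. It is then stable
and equals $X_*$ up to the sign of $B$. For these models the two selection rules
agree in every gauge $\xi\ge0$. A related result for the BCS equation, that the
iteration does not raise the energy for non-negative kernels, is given in
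Ref.~\cite{buchheit}.

The positivity of the form cannot simply be dropped. Divide the ball
$|p|\le\Lambda$ into an inner ball and an outer shell of equal measure $v$, with
indicator functions $\chi_1,\chi_2$. Take $D_{\mu\nu}=k\delta_{\mu\nu}/4$ with
$k=v^{-1}\sum_{ij}k_{ij}\chi_i(p)\chi_j(q)$. With $V=p$ and $B=\sum_iB_i\chi_i$,
the fixed point condition becomes two equations for $B_1,B_2$. As $\Lambda\to0$ they
tend smoothly to $B_i=m_0+\sum_jk_{ij}/B_j$ for $B_j\neq0$. Choose
\begin{equation}
 m_0=24,\qquad k_{11}=12,\qquad k_{12}=k_{21}=756,\qquad k_{22}=11583 .
\end{equation}
Substitution shows that $(B_1,B_2)=(30,135)$ and $(2,-27)$ are both solutions. In
this limit $\Gamma/v=\sum_i[(1-m_0/B_i)/2-\log|B_i|]$, and so
\begin{equation}
 \frac{\Gamma(2,-27)-\Gamma(30,135)}{v}=\log75-\frac{76}{15}<0 .
\end{equation}
The Jacobian $\det(\delta_{ij}+k_{ij}/B_j^2)$ is positive at the first solution and
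negative at the second. By the implicit function theorem both solutions and the
inequality persist for small $\Lambda>0$. For the same reason they persist when
$\chi_1,\chi_2$ are replaced by a continuous radial partition of unity which differs
from them only in a thin shell. The kernel then satisfies all our assumptions with
$\alpha=0$. The iteration reaches the positive, stable solution, although an
unstable one has a lower free energy. This proves (iii). The kernel is artificial,
and is not a function of $p-q$ alone, but it shows that the iteration is valid more
widely than the free energy comparison.

Finally we state the limits of these results. The gluon propagator is regarded as
given and the vertex is proportional to $\gamma_\mu$. Existence and convergence are
proved at an arbitrary finite cutoff, and the constants are not claimed to be
uniform in $\Lambda$. The uniqueness argument uses the cutoff only to ensure
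$I<\infty$, so at $\Lambda=\infty$ it still excludes two different solutions with
$B>0$, $X-Y=\cK(\tilde X-\tilde Y)$ and finite $I$. A real chemical potential makes
$V$ complex and is not covered. There first order transitions occur, and the
iteration is known to end in a metastable state for some parameters\cite{akkos}.

\begin{thebibliography}{99}
\bibitem{nambu} Y.~Nambu and G.~Jona-Lasinio, Phys. Rev. {\bf 122}, 345 (1961).
\bibitem{maskawa} T.~Maskawa and H.~Nakajima, Prog. Theor. Phys. {\bf 52}, 1326
(1974); R.~Fukuda and T.~Kugo, Nucl. Phys. B {\bf 117}, 250 (1976).
\bibitem{aos} K-I.~Aoki, S.~Onai and D.~Sato, arXiv:1304.2848.
\bibitem{akkos} K-I.~Aoki, T.~Kobayashi, S-I.~Kumamoto, S.~Onai and D.~Sato,
Sci. Rep. Kanazawa Univ. {\bf 61}, 1 (2017), arXiv:1902.01700.
\bibitem{wang} K.-l.~Wang, S.-x.~Qin, Y.-x.~Liu, L.~Chang, C.~D.~Roberts and
S.~M.~Schmidt, Phys. Rev. D {\bf 86}, 114001 (2012), arXiv:1209.2757.
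\bibitem{watanabe} S.~Watanabe, arXiv:1208.5822.
\bibitem{roberts} A.~Roberts, arXiv:2601.11752.
\bibitem{hrs} J.~W.~Helton, R.~Rashidi Far and R.~Speicher,
Int. Math. Res. Not. {\bf 2007}, rnm086 (2007).
\bibitem{aek} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger, Mem. Amer. Math. Soc.
{\bf 261}, no.~1261 (2019); for a review see L.~Erd\H{o}s, arXiv:1903.10060.
\bibitem{mt} P.~Maris and P.~C.~Tandy, Phys. Rev. C {\bf 60}, 055214 (1999);
S.-x.~Qin, L.~Chang, Y.-x.~Liu, C.~D.~Roberts and D.~J.~Wilson,
Phys. Rev. C {\bf 84}, 042202 (2011).
\bibitem{belinschi} S.~T.~Belinschi, arXiv:1503.06390;
S.~T.~Belinschi, H.~Bercovici and C.-W.~Ho, arXiv:2203.16728.
\bibitem{kingman} J.~F.~C.~Kingman, Quart. J. Math. {\bf 12}, 283 (1961).
\bibitem{alt} J.~Alt and T.~Kr\"uger, arXiv:2409.15405.
\bibitem{hlp} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, {\it Inequalities}
(Cambridge University Press, 1952), Chap.~IX.
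\bibitem{cjt} J.~M.~Cornwall, R.~Jackiw and E.~Tomboulis,
Phys. Rev. D {\bf 10}, 2428 (1974).
\bibitem{buchheit} A.~A.~Buchheit, T.~Ke{\ss}ler and S.~Rjasanow, arXiv:2611.19486.
\end{thebibliography}

\end{document}
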